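\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Poisson weights and the Laplace transform]{Poisson weights and the Laplace transform on convex Reinhardt domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a class of weakly convex Reinhardt domains in $\C^2$, Chatterjee proved that the Laplace transform carries the Hardy space onto a weighted Bergman space of entire functions. We give a short proof of this theorem. It rests on one inequality, which places the squared modulus of the transform of each normalized monomial between two weights of Poisson type. Summing the inequality estimates the Bergman weight, and integrating it gives the isomorphism. Neither the Leray transform nor any asymptotic analysis beyond Stirling's formula is needed. The proof replaces Chatterjee's uniform continuity hypothesis by boundedness, and it also settles a case of the $L^2$-boundedness of the Leray transform that was left open in that work.
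\end{abstract}

\maketitle

\section{Introduction}

A theorem of Paley--Wiener type describes a space of functionals by the growth of their values on exponentials. For functionals on a Hilbert space of holomorphic functions, one hopes that the growth condition is square integrability against an explicit measure. This note gives an elementary proof of one such description.

\subsection{The range of the Laplace transform on Hardy spaces}
Let $\Om\subset\C^d$ be a bounded convex domain and $\mu$ a finite positive measure on $b\Om$. The Hardy space $\cH^2(\Om,\mu)$ is the closure in $L^2(\mu)$ of the functions continuous on $\overline\Om$ and holomorphic on $\Om$. With $\langle z,\zeta\rangle=\sum z_j\zeta_j$, the Laplace transform and the support function are
\[
\cL f(z)=\int_{b\Om}\overline{f(\zeta)}\,e^{\langle z,\zeta\rangle}\,d\mu(\zeta),
\qquad
H_\Om(z)=\sup_{\zeta\in\Om}\operatorname{Re}\langle z,\zeta\rangle .
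\]
The candidate for the range of $\cL$ is the space $A^2(\C^d,\omega)$ of entire functions in $L^2(\omega)$, where
\begin{equation}\label{eq:omega}
\omega=K^{-1}(dd^cH_\Om)^d,\qquad K(z)=\|e^{\langle z,\cdot\rangle}\|^2_{L^2(\mu)} .
\end{equation}
As $\cL$ is conjugate-linear, an \emph{isomorphism} will mean a conjugate-linear bijection that is bounded in both directions. Two cases are classical.

\begin{theorem}[Lutsenko--Yulmukhametov \cite{LY}, Lindholm \cite{Li}]
Let $\mu$ be surface measure. If $d=1$, or if $\Om$ is strongly convex, then $\cL:\cH^2(\Om,\mu)\to A^2(\C^d,\omega)$ is an isomorphism.
\end{theorem}

Lindholm works with a different weight, which defines the same space \cite[\S7]{Ch}. Chatterjee extended the result to a class that contains the egg domains $\{|z_1|^{p_1}+|z_2|^{p_2}<1\}$, $1<p_1,p_2<\infty$.

From now on, $\Om\subset\C^2$ is a bounded convex Reinhardt domain whose boundary is $\cC^2$-smooth and strongly convex off $\cZ=\{z_1z_2=0\}$. We take for $\mu$ the boundary Monge--Amp\`ere measure $\mu_\Om$ of the Minkowski functional (see \S\ref{ss:MA}), and write $\omega_\Om$ for the resulting measure \eqref{eq:omega}. At $\zeta\in b\Om\setminus\cZ$, denote by $\kappa_1,\kappa_2$ the principal curvatures in the directions $(i\zeta_1,0)$, $(0,i\zeta_2)$, and by $\kappa_3$ the remaining one. Put $\kappa_\Om=\kappa_3/(\kappa_1\kappa_2)$.

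\begin{theorem}[{Chatterjee \cite[Theorem 1.3]{Ch}}]\label{th:Ch}
If $\kappa_\Om$ is uniformly continuous on $b\Om\setminus\cZ$ and $\inf\kappa_\Om>0$, then $b\Om$ is $\cC^1$-smooth and $\cL:\cH^2(\Om,\mu_\Om)\to A^2(\C^2,\omega_\Om)$ is an isomorphism.
\end{theorem}

A uniformly continuous function on a bounded subset of $\C^2$ is bounded. Hence Theorem~\ref{th:Ch} is contained in the following statement, which is the one we prove.

\begin{theorem}\label{th:main}
Suppose that
\begin{equation}\label{eq:hyp}
0<\inf\kappa_\Om\le\sup\kappa_\Om<\infty .
\end{equation}
Then $b\Om$ is $\cC^1$-smooth and $\cL:\cH^2(\Om,\mu_\Om)\to A^2(\C^2,\omega_\Om)$ is an isomorphism.
\end{theorem}

\subsection{A consequence for the Leray transform}
The Leray transform is the Cauchy-type integral operator built from the complex tangent lines of $b\Om$; see Barrett--Lanzani \cite{BL}. By \cite[Theorem 1.4]{Ch}, it is bounded on $L^2(\mu_\Om)$ under the hypothesis of Theorem~\ref{th:Ch}, and it is unbounded if $b\Om$ is $\cC^1$-smooth and \eqref{eq:hyp} fails. The intermediate case is left open in \cite[\S4.3]{Ch}. One of our lemmas decides it.

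\begin{corollary}\label{co:Leray}
If \eqref{eq:hyp} holds, the Leray transform extends to a bounded projection of $L^2(\mu_\Om)$ onto $\cH^2(\Om,\mu_\Om)$.
\end{corollary}

\subsection{Relation to earlier work}
The only earlier proof of Theorem~\ref{th:Ch} that we know is the original one. Its analytic part has two independent halves. The first bounds the Leray transform by finding the limiting norms of its rank-one pieces in three regimes, using Laplace's method from \cite[Theorem 45]{BL} and the theory of regular variation. The second estimates $K$ as an integral over $b\Om$, by comparing the phase for $\Om$ with that for an egg domain, and the latter with that for the ball.

We replace both halves by the inequality \eqref{eq:key}. The model is the Poisson weight $e^{-x}x^k/k!$, whose sum over $k$ and whose integral over $x$ both equal $1$. In coordinates where $(dd^cH_\Om)^2$ is Lebesgue measure, the terms of the power series of $K$, multiplied by a common factor, lie between products of weights that have the same two properties up to constants. The first property estimates $K$, and the second proves the theorem.

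Several ingredients are borrowed. The parametrization in \S\ref{ss:param} is due to Barrett and Lanzani, whose analysis also starts from the point where a monomial peaks on $b\Om$. Chatterjee diagonalizes $\cL$ by monomials, expresses the two measures in this parametrization, and proves \eqref{eq:K} outside a compact set by the comparison just described. The view of normalized monomials as binomial or Poisson weights in moment coordinates is found in the work of Zelditch \cite{Ze} and Feng \cite{Fe} on toric K\"ahler manifolds. The proof of Theorem~\ref{th:main} assumes no result from these four papers.

\subsection{Organization of the paper}
Section~\ref{s:prelim} sets up coordinates, proves that $b\Om$ is $\cC^1$-smooth, and computes the two measures. Section~\ref{s:tools} contains three short lemmas. Theorem~\ref{th:main} is proved in Section~\ref{s:proof}, and Corollary~\ref{co:Leray} in Section~\ref{s:Leray}.

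\section{Preliminaries}\label{s:prelim}

We assume \eqref{eq:hyp} throughout.

\subsection{Notation}
We use these conventions.
\begin{enumerate}
\item $\N=\{0,1,2,\dots\}$. For $m\in\N^2$, $z^m=z_1^{m_1}z_2^{m_2}$ and $m!=m_1!\,m_2!$. We set $0^0=1$.
\item $re^{i\theta}=(r_1e^{i\theta_1},r_2e^{i\theta_2})$, and $d\theta$ is the Haar probability measure on the torus.
\item $\ell(s)=(s,1-s)$ for $0\le s\le1$.
\item $m_\Om$ is the Minkowski functional of $\Om$, and $d^c=\frac{i}{4\pi}(\overline\partial-\partial)$.
\item $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. The constant $C$ depends only on $\Om$ and on fixed exponents, called $c$, $\lambda$ and $\varepsilon$ below.
\end{enumerate}

\subsection{The Barrett--Lanzani parametrization}\label{ss:param}
Let $\gamma=b\Om\cap[0,\infty)^2$. This is an arc with one end on each axis.

\begin{lemma}\label{le:param}
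There are a homeomorphism $r:[0,1]\to\gamma$, a continuous map $r^*:[0,1]\to[0,\infty)^2$, a number $0<\delta\le\frac12$, and a continuous function $\alpha:(0,1)\to[\delta,1-\delta]$ with the following properties. For $0<s<1$, the vector $r^*(s)$ is an outer normal to $\gamma$ at $r(s)$, and
\begin{equation}\label{eq:ode}
r_jr_j^*=\ell_j,\qquad (\log r_j)'=\alpha\,(\log\ell_j)',\qquad (\log r^*_j)'=(1-\alpha)(\log\ell_j)'\qquad(j=1,2).
\end{equation}
Moreover, $r_1^*(0)=r_2^*(1)=0$, and $b\Om$ is $\cC^1$-smooth.
\end{lemma}

\begin{proof}
Let $\nu$ be the outer unit normal at an interior point $r$ of $\gamma$. The unit normal of $b\Om$ at $re^{i\theta}$ is $\nu e^{i\theta}$, so $\kappa_j=\nu_j/r_j$ for $j=1,2$. In particular, $\nu_j>0$. With dots denoting derivatives in arc length, we have $\dot r=(\nu_2,-\nu_1)$ and $\dot\nu=\kappa_3\dot r$. The number $q=r\cdot\nu$ is the distance from $0\in\Om$ to a supporting line, so $q\approx1$.

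Set $r^*=\nu/q$ and $s=r_1r_1^*$, so that $1-s=r_2r_2^*$. Logarithmic differentiation of $s/(1-s)=r_1\nu_1/(r_2\nu_2)$ gives
\[
\frac{\dot s}{s(1-s)}=\frac{\nu_2}{r_1}+\frac{\nu_1}{r_2}+\frac{\kappa_3}{\nu_1\nu_2}=\frac{q+\kappa_\Om}{r_1r_2}>0 .
\]
Since $r^*$ is bounded, $s$ tends to $0$ and $1$ at the two ends of $\gamma$. We may thus use $s\in[0,1]$ as the parameter, and then
\[
(\log r_1)'=\frac{\nu_2}{r_1\dot s}=\frac{\alpha}{s},\qquad
(\log r_2)'=-\frac{\nu_1}{r_2\dot s}=-\frac{\alpha}{1-s},\qquad
\text{where }\alpha=\frac{q}{q+\kappa_\Om}.
\]
This proves \eqref{eq:ode}, and \eqref{eq:hyp} provides $\delta$. The functions $r_j^*$ are bounded and monotone, so they extend continuously to $[0,1]$. From $1-\alpha\ge\delta$ we get $r_1^*(0)=r_2^*(1)=0$.

By Euler's identity and $r\cdot r^*=1$, the real gradient of $m_\Om$ at $t\,r(s)e^{i\theta}\notin\cZ$ is $r^*(s)e^{i\theta}$. Because $r_1^*(0)=r_2^*(1)=0$, this vector field extends continuously to $\C^2\setminus\{0\}$, and it has no zeros there. A Lipschitz function whose gradient agrees almost everywhere with a continuous field is $\cC^1$. Hence $b\Om=\{m_\Om=1\}$ is $\cC^1$-smooth.
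\end{proof}

\subsection{The two Monge--Amp\`ere measures}\label{ss:MA}
The measure $\mu_\Om$ is given by Demailly's construction \cite{De}. It is the weak limit on $\overline\Om$, as $a\uparrow1$, of the restrictions to $\Om$ of $(dd^c\max\{m_\Om,a\})^2$.

We need the standard passage from the complex to the real Monge--Amp\`ere operator. Let $u$ be a continuous, torus-invariant plurisubharmonic function on $\C^2$. Then $h(y)=u(e^{y_1},e^{y_2})$ is convex, and $(dd^cu)^2$ is torus-invariant and puts no mass on the pluripolar set $\cZ$ \cite{BT}. For every Borel set $S\subset\R^2$,
\begin{equation}\label{eq:toric}
(dd^cu)^2\big(\{z:(\log|z_1|,\log|z_2|)\in S\}\big)=\tfrac12\operatorname{area}\big(\partial h(S)\big),
\end{equation}
where $\partial h$ is the subdifferential. This is the chain rule for smooth $u$, and follows by approximation in general; see \cite[Lemma 2.2]{CGSZ}, where $d^c$ is twice ours.

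By Lemma~\ref{le:param}, $r_1^*/r_2^*$ increases strictly from $0$ to $\infty$. Every $z\notin\cZ$ therefore has a unique representation
\begin{equation}\label{eq:coord}
z=t\,r^*(s)e^{i\theta},\quad t>0,\ 0<s<1;\qquad\text{we put }x=t\,\ell(s).
\end{equation}
Thus $(x,\theta)$ are coordinates on $\C^2\setminus\cZ$, with $x$ ranging over $(0,\infty)^2$ and $dx=t\,dt\,ds$.

\begin{lemma}\label{le:MA}
In these coordinates, $H_\Om=t$ and $(dd^cH_\Om)^2=\frac12\,dx\,d\theta$. In the coordinates $\zeta=r(s)e^{i\theta}$ on $b\Om$, we have $\mu_\Om=\frac14\,ds\,d\theta$. Neither measure charges $\cZ$.
\end{lemma}

\begin{proof}
The linear function $\xi\mapsto\xi\cdot t\,r^*(s)$ attains its maximum on $\gamma$ only at $r(s)$, where it equals $t$. So $H_\Om$ has value $t$ and gradient $r(s)$ at $t\,r^*(s)$. For $u=H_\Om$ this gives $\nabla h=(t\,r_1^*r_1,\,t\,r_2^*r_2)=x$, and the first formula follows from \eqref{eq:toric}.

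Similarly, $y\mapsto m_\Om(e^{y_1},e^{y_2})$ has gradient $t\,\ell(s)$ at the point corresponding to $t\,r(s)$. For $u=\max\{m_\Om,a\}$, the set $\partial h$ at that point is therefore $\{0\}$ if $t<a$, the segment from $0$ to $a\,\ell(s)$ if $t=a$, and $\{t\,\ell(s)\}$ if $t>a$. By \eqref{eq:toric}, the restriction of $(dd^cu)^2$ to $\Om$ is $\frac{a^2}{4}\,ds\,d\theta$ on $\{m_\Om=a\}$, plus a measure of total mass $(1-a^2)/4$. Now let $a\uparrow1$.
\end{proof}

\section{Three elementary tools}\label{s:tools}

\subsection{Series expansions}
For $m\in\N^2$, put
\[
e_m(\zeta)=\frac{\zeta^m}{\|\zeta^m\|_{L^2(\mu_\Om)}},\qquad
\phi_m(z)=\|\zeta^m\|_{L^2(\mu_\Om)}\frac{z^m}{m!}.
\]

\begin{lemma}\label{le:series}
We have $K=\sum_m|\phi_m|^2$. If $\int|\phi_m|^2d\omega_\Om\approx1$ for $m\in\N^2$, then $\cL$ is an isomorphism of $\cH^2(\Om,\mu_\Om)$ onto $A^2(\C^2,\omega_\Om)$.
\end{lemma}

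\begin{proof}
A function continuous on $\overline\Om$ and holomorphic on $\Om$ is the uniform limit of its dilates, and their Taylor series converge uniformly on $\overline\Om$. Since $\mu_\Om$ is torus-invariant, $(e_m)$ is an orthonormal basis of $\cH^2(\Om,\mu_\Om)$. The exponential series reads $e^{\langle z,\cdot\rangle}=\sum\phi_m(z)e_m$. Hence
\[
K=\sum|\phi_m|^2,\qquad \cL\Big(\sum c_me_m\Big)=\sum\overline{c_m}\,\phi_m ,
\]
with absolute convergence at every point of $\C^2$. On the other hand, each entire function has a unique expansion $F=\sum\beta_m\phi_m$. As $\omega_\Om$ is torus-invariant, Parseval's identity on each torus gives
\[
\int|F|^2d\omega_\Om=\sum|\beta_m|^2\int|\phi_m|^2d\omega_\Om ,
\]
whether or not the two sides are finite. Under the hypothesis this is comparable to $\sum|\beta_m|^2$, and the lemma follows.
\end{proof}

\subsection{Poisson weights}
We use Stirling's formula in the form
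\begin{equation}\label{eq:stirling}
\Gamma(a+1)\approx\sqrt{1+a}\;a^ae^{-a},\qquad a\ge0 .
\end{equation}
For $k\in\N$ and real numbers $x,c>0$, let
\[
g(k,x)=\frac{x^ke^{-x}}{k^ke^{-k}}\in(0,1],\qquad P_c(k,x)=\frac{g(k,x)^c}{\sqrt{1+k}} .
\]
Thus $P_1(k,x)\approx e^{-x}x^k/k!$.

\begin{lemma}\label{le:poisson}
Fix $c,\varepsilon>0$ and $\lambda\in\R$. Uniformly in $k\in\N$ and $x>0$,
\begin{gather}
g(k,x)^{\varepsilon}\lesssim\Big(\frac{1+x}{1+k}\Big)^{\lambda}\lesssim g(k,x)^{-\varepsilon},\label{eq:absorb}\\
\int_0^\infty P_c(k,x)\,dx\approx1,\qquad\sum_{k=0}^\infty P_c(k,x)\approx1.\label{eq:stoch}
\end{gather}
\end{lemma}

\begin{proof}
Write $g=e^{-E}$, so that $E=k\log(k/x)-k+x$. We have the familiar entropy bounds
\[
(\sqrt k-\sqrt x)^2\le E\le (k-x)^2/x .
\]
They are equalities for $k=0$, and otherwise follow from $\log v\le v-1$ with $v=\sqrt{x/k}$ and $v=k/x$. If $a=\min\{k,x\}$, the lower bound gives
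\begin{equation}\label{eq:dist}
|k-x|=|\sqrt k-\sqrt x|\,\big(|\sqrt k-\sqrt x|+2\sqrt a\big)\le E+2\sqrt{aE}\le(1+2E)\sqrt{1+a}.
\end{equation}
So $(1+x)/(1+k)$ and its reciprocal are at most $2+2E$, which proves \eqref{eq:absorb}.

Next, by \eqref{eq:stirling},
\[
\int_0^\infty g(k,x)^c\,dx=\frac{\Gamma(ck+1)}{c\,(ck)^{ck}e^{-ck}}\approx\sqrt{1+k}.
\]

Finally, \eqref{eq:absorb} gives $g^{2c}\lesssim\sqrt{1+x}\,P_c\lesssim g^{c/2}$. It is therefore enough to show that $\sum_kg(k,x)^c\approx\sqrt{1+x}$ for each fixed $c>0$. By \eqref{eq:dist} and summation of two geometric series,
\[
\sum_kg(k,x)^c\lesssim\sum_k\exp\Big(-\frac{c\,|k-x|}{2\sqrt{1+x}}\Big)\lesssim\sqrt{1+x}.
\]
Conversely, $E\le1$ whenever $|k-x|\le\sqrt x$, and at least $\max\{1,\sqrt x\}$ integers $k\ge0$ satisfy this condition.
\end{proof}

\subsection{Monomials along the boundary}
Given $m\in\N^2$, we write $n=m_1+m_2$ and $\sigma=m_1/n$, with $\sigma=\frac12$ if $n=0$. Put
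\[
V_m=\sqrt{(1+m_1)(1+m_2)},\qquad B_m(s)=\ell(s)^m/\ell(\sigma)^m .
\]
Since $m=n\,\ell(\sigma)$, we have $r(\sigma)^mr^*(\sigma)^m=\ell(\sigma)^m=m^m/n^n>0$. So \eqref{eq:stirling} gives
\begin{equation}\label{eq:factorial}
m!\approx V_m\,n^ne^{-n}\,r(\sigma)^m\,r^*(\sigma)^m .
\end{equation}

\begin{lemma}\label{le:monomial}
Let $\rho$ be either $r$ or $r^*$. For all $m\in\N^2$ and $0<s<1$,
\begin{gather}
B_m(s)\le\frac{\rho(s)^m}{\rho(\sigma)^m}\le B_m(s)^\delta\le1,\label{eq:squeeze}\\
\int_0^1\rho(s)^{2m}\,ds\approx\frac{V_m}{(1+n)^{3/2}}\,\rho(\sigma)^{2m}.\label{eq:moment}
\end{gather}
\end{lemma}

\begin{proof}
The derivative $(\log\ell^m)'(s)=n(\sigma-s)/(s(1-s))$ is nonnegative to the left of $\sigma$ and nonpositive to the right. By \eqref{eq:ode}, $(\log\rho^m)'$ equals this derivative times a factor in $[\delta,1]$. Integration from $\sigma$ to $s$ gives \eqref{eq:squeeze}. This includes the cases $\sigma=0,1$, since $\rho^m$ and $\ell^m$ are continuous and positive at $\sigma$.

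For fixed $c>0$, Euler's beta integral and \eqref{eq:stirling} give
\[
\int_0^1B_m(s)^c\,ds=\Big(\frac{n^n}{m^m}\Big)^{c}\,\frac{\Gamma(cm_1+1)\,\Gamma(cm_2+1)}{(cn+1)\,\Gamma(cn+1)}\approx\frac{V_m}{(1+n)^{3/2}} .
\]
The last expression does not involve $c$. Taking $c=2$ and $c=2\delta$, we obtain \eqref{eq:moment} from \eqref{eq:squeeze}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

The smoothness of $b\Om$ is part of Lemma~\ref{le:param}. By Lemma~\ref{le:series}, it remains to show that $\int|\phi_m|^2d\omega_\Om\approx1$.

Let $z\notin\cZ$, let $t,s,x$ be as in \eqref{eq:coord}, and put $W(z)=e^{-2t}(1+t)^{3/2}$. By Lemma~\ref{le:MA},
\[
|\phi_m(z)|^2=\frac{t^{2n}\,r^*(s)^{2m}}{4\,(m!)^2}\int_0^1r(v)^{2m}\,dv .
\]
Substitute \eqref{eq:factorial} and \eqref{eq:moment}. The factor $r(\sigma)^{2m}$ cancels, leaving
\[
W(z)|\phi_m(z)|^2\approx\frac1{V_m}\bigg[\Big(\frac{1+t}{1+n}\Big)^{3/2}g(n,t)^2\bigg]\bigg[\frac{r^*(s)^{2m}}{r^*(\sigma)^{2m}}\bigg].
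\]
By \eqref{eq:absorb}, the first bracket lies between constant multiples of $g(n,t)^3$ and $g(n,t)$. By \eqref{eq:squeeze}, the second lies between $B_m(s)^2$ and $B_m(s)^{2\delta}$. Since $g$, $B_m$ and $2\delta$ are all at most $1$, the product of the brackets lies between constant multiples of $(gB_m)^3$ and $(gB_m)^{2\delta}$. Moreover, because $x=t\,\ell(s)$ and $m=n\,\ell(\sigma)$,
\[
g(n,t)\,B_m(s)=\frac{x^me^{-x_1-x_2}}{m^me^{-m_1-m_2}}=g(m_1,x_1)\,g(m_2,x_2).
\]
We have proved that, uniformly in $m\in\N^2$ and $z\notin\cZ$,
\begin{equation}\label{eq:key}
P_3(m_1,x_1)\,P_3(m_2,x_2)\ \lesssim\ W(z)|\phi_m(z)|^2\ \lesssim\ P_{2\delta}(m_1,x_1)\,P_{2\delta}(m_2,x_2).
\end{equation}

First sum \eqref{eq:key} over $m$. By \eqref{eq:stoch} and Lemma~\ref{le:series}, we get $WK\approx1$, that is,
\begin{equation}\label{eq:K}
K(z)\approx e^{2H_\Om(z)}\big(1+H_\Om(z)\big)^{-3/2}.
\end{equation}
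Then integrate \eqref{eq:key} over $x$. By Lemma~\ref{le:MA}, \eqref{eq:K} and \eqref{eq:stoch},
\[
\int_{\C^2}|\phi_m|^2\,d\omega_\Om=\frac12\int_{(0,\infty)^2}\frac{|\phi_m|^2}{K}\,dx\approx\int_{(0,\infty)^2}W|\phi_m|^2\,dx\approx1 .
\]
This proves Theorem~\ref{th:main}, and with it Theorem~\ref{th:Ch}. \qed

\section{Proof of Corollary~\ref{co:Leray}}\label{s:Leray}

We use a criterion of Barrett and Lanzani \cite[Proposition 26, Theorem 30, Proposition 32]{BL}, in the form recorded in \cite[Lemma 3.5]{Ch}. For our domains, provided $b\Om$ is $\cC^1$-smooth, the Leray transform extends to a bounded projection of $L^2(\mu_\Om)$ onto $\cH^2(\Om,\mu_\Om)$ exactly when the numbers
\[
\Lambda_m=\Big(\frac{(n+1)!}{m!}\Big)^2\int_0^1r(s)^{2m}\,ds\int_0^1r^*(s)^{2m}\,ds,\qquad m\in\N^2,
\]
are bounded. Lemma~\ref{le:param} supplies the smoothness. By \eqref{eq:stirling} and \eqref{eq:factorial},
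\[
\frac{(n+1)!}{m!}\approx\frac{(1+n)^{3/2}}{V_m\,r(\sigma)^m\,r^*(\sigma)^m}.
\]
Applying \eqref{eq:moment} to both integrals gives $\Lambda_m\approx1$. \qed

\end{document}
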